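\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\Ent}{\mathrm{Ent}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Sharp reverse Rogers-Shephard inequalities]{Sharp reverse Rogers-Shephard inequalities for polytopes and log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a centered convex body cut out of a symmetric convex set by $m$ half-spaces satisfies $|K\cap(-K)|\geq(2/e)^m|K|$. The constant $2/e$ is optimal, and it is the one conjectured for all convex bodies with the dimension in place of $m$. The bound follows from a sharp reverse Rogers-Shephard inequality for log-concave functions whose asymmetry is carried by $m$ one-dimensional factors. We also obtain an optimal Gr\"unbaum-type inequality for several half-spaces, valid for every centered convex body, and estimates for polars of $\ell_p$-differences of polytopes, with equality for $p=1$ exactly at simplices. The conjecture for arbitrary convex bodies is not settled here.
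\end{abstract}
\maketitle

\section{Introduction and notation}

By a convex body we mean a compact convex subset of $\R^n$ with interior points. We write $|\cdot|$ for Lebesgue measure and $K+L$ for the Minkowski sum, and we call a body or an integrable function centered if its barycenter is the origin. The difference body of a convex body $K$ satisfies
$$
2^n|K|\leq|K-K|\leq\binom{2n}{n}|K|.
$$
The lower bound comes from the Brunn-Minkowski inequality. The upper bound is due to Rogers and Shephard \cite{RS}, who later proved the two-body version $|K\cap L||K-L|\leq\binom{2n}{n}|K||L|$ in \cite{RS2}. In the opposite direction, Milman and Pajor \cite{MP} showed that $|K||L|\leq|K\cap L||K-L|$ when $K$ and $L$ are centered. The choice $L=-K$ gives
\begin{equation}\label{eq:MP}
|K\cap(-K)|\geq2^{-n}|K|.
\end{equation}

The upper bounds are attained by simplices. So is Godbersen's refinement of them, recently proved in \cite{KM}. The lower bound \eqref{eq:MP} is not attained, and finding its sharp form is an old problem. For a centered simplex the ratio $|K\cap(-K)|/|K|$ has order $(2/e)^n$, and the simplex is expected to be the least symmetric convex body (see \cite{FR,G2}). At the exponential scale the conjecture reads
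\begin{equation}\label{eq:Conj}
|K\cap(-K)|\geq\left(\frac2e\right)^n|K|\qquad\text{for every centered convex body }K\subseteq\R^n.
\end{equation}
In the plane the triangle is extremal \cite{Be,Sw}. If the center of reflection may be chosen freely, the bound $2^{-n}$ goes back to Stein \cite{St}. It was improved by a subexponential factor in \cite{HSTV}, and by an exponential factor in \cite{CHMT} together with the solution of the slicing problem \cite{KL}. Fu and Li \cite{FL} recently obtained $(16/27)^n$. All these arguments lose an exponential factor when applied to the simplex.

A function $f:\R^n\to[0,\infty)$ is log-concave if $-\log f$ is convex. When $0<\int f<\infty$ we put
$$
\Ent(f)=-\frac{\int_{\R^n}f(x)\log f(x)dx}{\int_{\R^n}f(x)dx}.
$$
Alonso-Guti\'errez \cite{A} extended the Milman-Pajor inequality to such functions, with a lower bound for the convolution $f*g(0)$ in terms of the entropies of $f$ and $g$ and of the integral of their Asplund product. His inequality is not sharp either.

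The aim of this paper is to reach the constant $2/e$, in an inequality in which the dimension is replaced by the number of one-dimensional constraints that break the symmetry. The symmetric part of the body or of the function is arbitrary and costs nothing.

\begin{thm}\label{thm:Functional}
Let $w:\R^n\to[0,\infty)$ be even and log-concave, let $g_1,\dots,g_m:\R\to[0,\infty)$ be log-concave, and let $\eta\in\R^n$ and $u_1,\dots,u_m\in\R^n\setminus\{0\}$. Assume that
$$
f(x)=e^{\langle\eta,x\rangle}w(x)\prod_{k=1}^mg_k(\langle x,u_k\rangle)
$$
has finite positive integral and is centered. Then, for every $\alpha>0$,
\begin{equation}\label{eq:Functional}
\int_{\R^n}\left(f(x)f(-x)\right)^{\frac\alpha2}dx\geq\left(\frac2e\right)^me^{(1-\alpha)\Ent(f)}\int_{\R^n}f(x)dx.
\end{equation}
In particular,
$$
\int_{\R^n}\sqrt{f(x)f(-x)}\,dx\geq\left(\frac2e\right)^m\int_{\R^n}f(x)dx
$$
and
$$
\int_{\R^n}f(x)dx\leq\left(\frac e2\right)^me^{\Ent(f)}f*f(0).
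$$
For every $m\leq n$ and $\alpha>0$, equality holds in \eqref{eq:Functional} for
$$
f(x)=\prod_{k\leq m}e^{-x_k}\chi_{[-1,\infty)}(x_k)\prod_{k>m}\chi_{[-1,1]}(x_k).
$$
\end{thm}

No independence or orthogonality is required of the vectors $u_k$, and $f$ need not attain its maximum at the origin. For characteristic functions we get the following.

\begin{cor}\label{cor:KB}
Let $K\subseteq\R^n$ be a centered convex body which is the intersection of an origin-symmetric convex set and $m$ half-spaces. Then
$$
|K\cap(-K)|\geq\left(\frac2e\right)^m|K|.
$$
In particular, this holds for every centered polytope with at most $m$ facets. For a centered simplex with $m$ facets the quotient of the two sides tends to $\sqrt3$ as $m\to\infty$.
\end{cor}

Thus, among polytopes with a given number of facets and of any dimension, the simplex is the least symmetric up to an absolute factor.

\begin{rmk}
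Corollary \ref{cor:KB} proves \eqref{eq:Conj} when $m\leq n$, gives the conjectured rate $(2/e-o(1))^n$ when $m=n+o(n)$, and improves on $(16/27)^n$ when $m\leq1.7n$. It falls short of \eqref{eq:Conj} in general: for a body with many more asymmetric facets than dimensions it is weaker than \eqref{eq:MP}.
\end{rmk}

We need some further notation. If $0\in\textrm{int}\,K$, then $K^\circ$ is the polar body of $K$, $h_K$ its support function and $\Vert\cdot\Vert_K$ its gauge, so that $h_K=\Vert\cdot\Vert_{K^\circ}$. For $1\leq p\leq\infty$, the $\ell_p$-sum $K+_pL$ is the body with support function $(h_K^p+h_L^p)^{1/p}$, understood as $\max\{h_K,h_L\}$ for $p=\infty$. For $\rho>0$ we define
$$
\gamma(\rho)=\frac1e\min_{\lambda\in\R}\int_{-1}^\rho e^{-\lambda t}dt.
$$
Notice that $\gamma(1)=2/e$.

Gr\"unbaum's inequality \cite{G1} bounds from below the part of a centered convex body that lies in one half-space. The next result is a bound for several half-spaces at once. It makes no structural assumption on the body.

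\begin{thm}\label{thm:HalfSpaces}
Let $K\subseteq\R^n$ be a centered convex body, $u_1,\dots,u_m\in\R^n\setminus\{0\}$ and $\rho_1,\dots,\rho_m>0$. Then
$$
\left|\left\{x\in K:\langle x,u_k\rangle\leq\rho_kh_K(-u_k)\text{ for }1\leq k\leq m\right\}\right|\geq|K|\prod_{k=1}^m\gamma(\rho_k).
$$
In particular, if $K$ is a polytope with $m$ facets, then $|K\cap(-\rho K)|\geq\gamma(\rho)^m|K|$. There is no $\rho>0$ for which $\gamma(\rho)$ can be replaced by a larger number.
\end{thm}

It was proved in \cite{A} that
\begin{equation}\label{eq:AlonsoPolar}
|(K-K)^\circ|\geq\binom{2n}{n}^{-1}|K^\circ|
\end{equation}
whenever $K^\circ$ is centered, together with a version for $\ell_p$-differences whose constant has exponential order $2^{-n-n/p}$. For polytopes we obtain the following estimates.

\begin{thm}\label{thm:Polars}
Let $K\subseteq\R^n$ be a polytope with $m$ vertices such that $0\in\textrm{\rm int}\,K$ and $K^\circ$ is centered. Then
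\begin{equation}\label{eq:Polar1}
|(K-K)^\circ|\geq\left(\frac2e\right)^{m-n-1}\frac{n!}{(n+1)^n}|K^\circ|,
\end{equation}
with equality if and only if $K$ is a simplex. Moreover, for every $1\leq p\leq\infty$,
\begin{equation}\label{eq:Polarp}
|(K+_p(-K))^\circ|\geq2^{-\frac np}\left(\frac2e\right)^m|K^\circ|,
\end{equation}
and for simplices the two sides of \eqref{eq:Polarp} differ by a factor $O(\sqrt n)$.
\end{thm}

Removing the factor $(2/e)^{m-n-1}$ from \eqref{eq:Polar1} would give the best constant in \eqref{eq:AlonsoPolar}. This is the same problem as \eqref{eq:Conj}. An equivalence of a similar kind, between \eqref{eq:Conj} with a free center and a min-entropy inequality, appears in \cite{FL}.

\begin{proposition}\label{prop:Equivalence}
Inequality \eqref{eq:Conj} holds in all dimensions if and only if
\begin{equation}\label{eq:ConjPolar}
|(K-K)^\circ|\geq\frac{n!}{(n+1)^n}|K^\circ|
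\end{equation}
holds in all dimensions for every convex body $K$ with centered polar.
\end{proposition}

Our proofs treat one constraint at a time, as in the lemma of \v{S}id\'ak \cite{Si} and the comparison theorems of Kanter and Vaaler \cite{Ka,V} for symmetric sets. The difficulty in the present setting is that each step moves the barycenter. We therefore replace the integral by
$$
\C(f)=\inf_{\xi\in\R^n}\int_{\R^n}f(x)e^{\langle\xi,x\rangle}dx,
$$
which agrees with it on centered functions and can be estimated through one-dimensional marginals whatever the barycenter. The use of such an infimum to carry an induction is modelled on the capacity in Gurvits' proof of the van der Waerden inequality \cite{Gu}.

Section \ref{sec:Lemmas} contains the properties of $\C$ and two sharp inequalities on the line. Theorem \ref{thm:Functional} is proved in Section \ref{sec:Functional}, and the results on convex bodies in Section \ref{sec:Bodies}.

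\section{Technical lemmas}\label{sec:Lemmas}

We call a log-concave function \emph{admissible} if it is positive in a neighborhood of the origin. It is then bounded below by a positive constant near the origin, but it need not be integrable. We write
$$
f_e(x)=\sqrt{f(x)f(-x)}.
$$
It is clear from the definition that $\C(f)\leq\int f$, and that $\C(f)$ does not change if $f$ is multiplied by $e^{\langle\eta,x\rangle}$.

\begin{lemma}\label{lem:Basic}
Let $f:\R^n\to[0,\infty)$ be log-concave.
\begin{enumerate}
\item[(i)] If $f$ is admissible and $\C(f)<\infty$, the infimum defining $\C(f)$ is attained.
\item[(ii)] If $f$ has finite positive integral and is centered, then $f$ is admissible and $\C(f)=\int f$, the infimum being attained only at $\xi=0$. Furthermore, for every $\alpha>0$,
$$
\C(f^\alpha)\geq e^{(1-\alpha)\Ent(f)}\int_{\R^n}f(x)dx.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
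The function $\xi\mapsto\int fe^{\langle\xi,x\rangle}dx$ is lower semicontinuous by Fatou's lemma. It tends to infinity with $|\xi|$ because $f$ is bounded below on a ball around the origin. This gives (i).

In (ii), the barycenter is an interior point of the convex set $\{f>0\}$, so $f$ is admissible. Let $X$ be a random vector with density $f/\int f$. By Jensen's inequality and $\E X=0$,
$$
\frac{\int f^\alpha e^{\langle\xi,x\rangle}dx}{\int f}=\E\, e^{(\alpha-1)\log f(X)+\langle\xi,X\rangle}\geq e^{(1-\alpha)\Ent(f)}.
$$
For $\alpha=1$ the inequality is strict unless $\xi=0$.
\end{proof}

Given $F:\R^n\to[0,\infty)$, $u\neq0$ and $\xi\in\R^n$, consider the marginal
$$
\psi(t)=\frac1{|u|}\int_{\{\langle x,u\rangle=t\}}F(x)e^{\langle\xi,x\rangle}dx.
$$
For every measurable $g\geq0$ on $\R$ it satisfies
\begin{equation}\label{eq:Marginal}
\int_{\R^n}F(x)g(\langle x,u\rangle)e^{\langle\xi,x\rangle}dx=\int_\R\psi(t)g(t)dt.
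\end{equation}

\begin{lemma}\label{lem:Marginal}
Let $F$ be admissible, and assume that $\psi$ is integrable in some neighborhood of $0$. Then $\psi$ is finite, log-concave and admissible, and for every measurable $g\geq0$,
$$
\C\big(F\,g(\langle\cdot,u\rangle)\big)\leq\C(\psi g).
$$
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $\psi$ is positive and integrable on $(-\delta,\delta)$. By the Pr\'ekopa-Leindler inequality, $\psi((1-\lambda)s+\lambda t)\geq\psi(s)^{1-\lambda}\psi(t)^\lambda$ whenever $\psi(s)$ and $\psi(t)$ are positive, infinite values being allowed. If $\psi$ were infinite at one point, it would therefore be infinite on a subinterval of $(-\delta,\delta)$, which is impossible. The last assertion follows from \eqref{eq:Marginal} with $g(t)e^{\beta t}$ in place of $g(t)$, since on the left this amounts to replacing $\xi$ by $\xi+\beta u$.
\end{proof}

The next lemma is the source of the constant $2/e$. Its proof is a monotone transport argument of the kind used by Barthe \cite{Ba}.

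\begin{lemma}\label{lem:EvenPart}
Every admissible log-concave function $\varphi:\R\to[0,\infty)$ satisfies
$$
\C(\varphi)\leq\frac e2\int_\R\varphi_e(t)dt.
$$
\end{lemma}

\begin{proof}
We may assume that $\varphi_e$ is integrable. After changing at most two values, $\varphi=e^{-W}$ with $W$ convex and lower semicontinuous. Put $W_0(t)=\frac12(W(t)+W(-t))$, so that $\varphi_e=e^{-W_0}$.

We first reduce to a regular $W$. The functions $W^{(j)}(t)=\min_s\{W(s)+j(t-s)^2\}$ are convex, have Lipschitz derivatives, and increase to $W$. For large $j$ their even parts are not constant, and hence grow at least linearly. Thus $\int(e^{-W^{(j)}})_e$ is finite and decreases to $\int\varphi_e$, while $\C(\varphi)\leq\C(e^{-W^{(j)}})$. So we may assume that $W$ is finite and that $W'$ is Lipschitz and not constant.

Let
$$
Z=\int_\R e^{-W_0(t)}dt,\qquad\omega=\frac{e^{-W_0}}Z,\qquad\beta=\int_\R W'(t)\omega(t)dt.
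$$
Since $\inf W'<\beta<\sup W'$, the integral $Z_\beta=\int e^{\beta t-W(t)}dt$ is finite. We will show that $Z_\beta\leq\frac e2Z$.

Let $Q,R:(0,1)\to\R$ be the inverses of the distribution functions of the densities $\omega$ and $e^{\beta t-W(t)}/Z_\beta$, respectively. They are increasing $C^1$ functions, and $Q(1-s)=-Q(s)$. Both densities decay at least exponentially, so $Q$ and $R$ grow at most logarithmically at the endpoints. As $W$ grows at most quadratically, all the integrals below converge. Define
$$
I(s)=\int_s^1\big(W'(Q(r))-\beta\big)dr,\qquad0\leq s\leq1.
$$
This function is concave, vanishes at $0$ and $1$, and is not identically zero, so it is positive on $(0,1)$. By the symmetry of $Q$,
$$
I(1-s)=\int_0^s\big(W'(-Q(r))-\beta\big)dr=-\int_s^1\big(W'(-Q(r))-\beta\big)dr,
$$
and therefore
\begin{equation}\label{eq:SumI}
I(s)+I(1-s)=2\int_s^1W_0'(Q(r))dr=2\int_{Q(s)}^\infty W_0'(t)\omega(t)dt=2\omega(Q(s)).
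\end{equation}

The definition of $R$ gives $\log Z_\beta=\beta R-W(R)+\log R'$ on $(0,1)$. Using $W(R)\geq W(Q)+W'(Q)(R-Q)$ and $I'=\beta-W'(Q)$, we obtain
$$
\log Z_\beta\leq\int_0^1\big(QW'(Q)-W(Q)\big)ds+\int_0^1\big(I'R+\log R'\big)ds.
$$
Since $\omega$ is even,
$$
\int_0^1QW'(Q)ds=\int_\R tW_0'(t)\omega(t)dt=1
$$
and
$$
-\int_0^1W(Q)ds=-\int_\R W_0(t)\omega(t)dt=\log Z+\int_0^1\log\omega(Q)ds.
$$
As $I'\in L^2(0,1)$, we have $I(s)=O(\sqrt{s(1-s)})$. Hence $IR$ vanishes at both endpoints and $\int_0^1I'R=-\int_0^1IR'$. Besides, $\log R'-IR'\leq-1-\log I$. Combining these facts with \eqref{eq:SumI},
$$
\log\frac{Z_\beta}Z\leq\int_0^1\log\frac{\omega(Q(s))}{I(s)}ds=\int_0^1\log\frac{I(s)+I(1-s)}{2\sqrt{I(s)I(1-s)}}ds.
$$
Finally, since $I$ is concave and non-negative, the ratio $I(s)/I(1-s)$ lies between $s/(1-s)$ and $(1-s)/s$. Consequently
$$
\log\frac{Z_\beta}Z\leq\int_0^1\log\frac1{2\sqrt{s(1-s)}}ds=1-\log2.\qedhere
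$$
\end{proof}

For half-spaces we need a second inequality on the line. It rests on the classical counting of sign changes (see \cite{KN}).

\begin{lemma}\label{lem:Cut}
Let $\varphi:\R\to[0,\infty)$ be an admissible log-concave function which vanishes on $(-\infty,-1)$, and let $\rho>0$. Then
$$
\C\left(\varphi\chi_{(-\infty,\rho]}\right)\geq\gamma(\rho)\,\C(\varphi).
$$
If equality holds, then $\log\varphi$ is affine on $(-1,\infty)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the minimizer in the definition of $\gamma(\rho)$, so that $\int_{-1}^\rho te^{-\lambda t}dt=0$. The statement is unaffected if $\varphi$ is multiplied by $Ae^{\beta t}$ with $A>0$. By Lemma \ref{lem:Basic}(i) we may thus assume that
$$
\C\left(\varphi\chi_{(-\infty,\rho]}\right)=\int_{-1}^\rho\varphi(t)dt=e\gamma(\rho),\qquad\int_{-1}^\rho t\varphi(t)dt=0.
$$
We have to prove that $\C(\varphi)\leq e$. The function $d(t)=\varphi(t)-e^{-\lambda t}$ is orthogonal to all affine functions on $[-1,\rho]$, and $J=\{t\geq-1:d(t)>0\}$ is an interval, by log-concavity. We claim that
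\begin{equation}\label{eq:Claim}
d\leq0\ \text{ on }(\rho,\infty),\qquad\int_{-1}^\rho d(t)e^{(\lambda-1)t}dt\leq0.
\end{equation}

If $d=0$ almost everywhere on $[-1,\rho]$, this follows from the concavity of $\log\varphi(t)+\lambda t$. Otherwise $J\cap[-1,\rho]$ has endpoints $t_1<t_2$. If $t_2=\rho$, then $(t-t_1)d(t)$ is non-negative on $[-1,\rho]$ and has positive integral, which is impossible. So $t_2<\rho$ and $d\leq0$ on $(\rho,\infty)$. Let $\ell$ be the affine function that agrees with the convex function $e^{(\lambda-1)t}$ at $t_1$ and $t_2$. Then $d(t)(e^{(\lambda-1)t}-\ell(t))\leq0$ on $[-1,\rho]$, and integration proves the claim.

From \eqref{eq:Claim} we get
$$
\C(\varphi)\leq\int_{-1}^\infty\varphi(t)e^{(\lambda-1)t}dt\leq\int_{-1}^\infty e^{-t}dt=e.
$$
In case of equality, $d=0$ almost everywhere on $(\rho,\infty)$. Concavity then gives $d\leq0$ on $[-1,\rho]$. Since $d$ has integral zero there, $d=0$ on $(-1,\infty)$.
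\end{proof}

\section{Sharp reverse functional Rogers-Shephard inequality}\label{sec:Functional}

The key step is that symmetrizing one factor costs at most $2/e$, however asymmetric the remaining factors are.

\begin{proposition}\label{prop:OneFactor}
Let $F:\R^n\to[0,\infty)$ and $g:\R\to[0,\infty)$ be admissible log-concave functions, and let $u\neq0$. Then
$$
\C\big(F\,g_e(\langle\cdot,u\rangle)\big)\geq\frac2e\,\C\big(F\,g(\langle\cdot,u\rangle)\big).
$$
\end{proposition}

\begin{proof}
Take any $\xi$ for which $\int F(x)g_e(\langle x,u\rangle)e^{\langle\xi,x\rangle}dx$ is finite, and let $\psi$ be the corresponding marginal. Since $g_e$ is bounded below near $0$, Lemma \ref{lem:Marginal} applies. Using that lemma, Lemma \ref{lem:EvenPart}, the arithmetic-geometric mean inequality and the evenness of $g_e$, in this order,
\begin{eqnarray*}
\frac2e\,\C\big(F\,g(\langle\cdot,u\rangle)\big)&\leq&\frac2e\,\C(\psi g)\ \leq\ \int_\R\sqrt{\psi(t)\psi(-t)}\,g_e(t)dt\\
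&\leq&\int_\R\frac{\psi(t)+\psi(-t)}2g_e(t)dt\ =\ \int_\R\psi(t)g_e(t)dt.
\end{eqnarray*}
By \eqref{eq:Marginal}, the last integral equals $\int F(x)g_e(\langle x,u\rangle)e^{\langle\xi,x\rangle}dx$. It remains to take the infimum over $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Functional}]
By Lemma \ref{lem:Basic}(ii), $f$ is admissible, and hence so are $w$ and all the $g_k$. For $0\leq j\leq m$ let
$$
F_j(x)=w(x)^\alpha\prod_{k\leq j}(g_k)_e(\langle x,u_k\rangle)^\alpha\prod_{k>j}g_k(\langle x,u_k\rangle)^\alpha.
$$
Then $\C(F_0)=\C(f^\alpha)$ and $F_m=f_e^\alpha$. Proposition \ref{prop:OneFactor}, applied with $g=g_j^\alpha$, gives $\C(F_j)\geq\frac2e\C(F_{j-1})$ for $1\leq j\leq m$. Therefore, by Lemma \ref{lem:Basic}(ii),
$$
\int_{\R^n}f_e^\alpha\geq\C(F_m)\geq\left(\frac2e\right)^m\C(f^\alpha)\geq\left(\frac2e\right)^me^{(1-\alpha)\Ent(f)}\int_{\R^n}f.
$$
This is \eqref{eq:Functional}. The particular cases are $\alpha=1$ and $\alpha=2$.

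For the function exhibited in the statement, $f_e=\chi_{[-1,1]^n}$, $\Ent(f)=0$ and $\int f=e^m2^{n-m}$. Both sides of \eqref{eq:Functional} are then equal to $2^n$.
\end{proof}

\begin{rmk}
Let $\mu$ be an even log-concave measure with a density, and let $P$ be an intersection of $m$ half-spaces such that $0<\mu(P)<\infty$ and $\int_Pxd\mu(x)=0$. The case $\alpha=1$ gives
$$
\mu(P\cap(-P))\geq\left(\frac2e\right)^m\mu(P).
$$
By the Cauchy-Schwarz inequality, the case $\alpha=1$ also passes from $f$ to all its marginals. For instance, it holds for the density of $Y+\sum_{k=1}^mX_kv_k$, where $v_k\in\R^n$, $Y$ is a symmetric log-concave random vector, the $X_k$ are centered log-concave random variables, and $Y,X_1,\dots,X_m$ are independent.
\end{rmk}

\section{Volume estimates for intersections and for polars of $\ell_p$-differences}\label{sec:Bodies}

We begin with the analogue of Proposition \ref{prop:OneFactor} for half-spaces.

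\begin{proposition}\label{prop:OneHalfSpace}
Let $F:\R^n\to[0,\infty)$ be an admissible log-concave function which vanishes on $\{\langle x,u\rangle<-1\}$, where $u\neq0$. Let $H=\{\langle x,u\rangle\leq\rho\}$ with $\rho>0$. Then
$$
\C(F\chi_H)\geq\gamma(\rho)\,\C(F).
$$
If $F$ is integrable and centered and equality holds, then $1+\langle X,u\rangle$ is a standard exponential random variable when $X$ has density $F/\int F$.
\end{proposition}

\begin{proof}
We may assume that $\C(F\chi_H)<\infty$. Let $\xi$ attain this infimum, and let $\psi$ be the marginal of $Fe^{\langle\xi,x\rangle}$ in the direction $u$. By Lemmas \ref{lem:Marginal} and \ref{lem:Cut},
$$
\C(F\chi_H)=\int_{-1}^\rho\psi(t)dt\geq\C\left(\psi\chi_{(-\infty,\rho]}\right)\geq\gamma(\rho)\,\C(\psi)\geq\gamma(\rho)\,\C(F).
$$
Suppose that $F$ is integrable and centered, and that equality holds throughout. Then $\psi(t)=Ae^{-bt}$ on $(-1,\infty)$ for some $A$ and $b$, and
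$$
\C(F)=\C(\psi)=\int_{-1}^\infty\psi(t)e^{(b-1)t}dt=\int_{\R^n}F(x)e^{\langle\xi+(b-1)u,x\rangle}dx.
$$
Lemma \ref{lem:Basic}(ii) forces $\xi+(b-1)u=0$. Hence the marginal of $F$ itself is $\psi(t)e^{(b-1)t}=Ae^{-t}$ on $(-1,\infty)$.
\end{proof}

We will use the local central limit theorem in the following form \cite[Theorem 19.1]{BR}. Let $p$ be a bounded centered probability density on $\R^d$ with covariance matrix $\Sigma$, and let $p^{*k}$ be its $k$-fold convolution. Then $(2\pi k)^{d/2}\sqrt{\det\Sigma}\,p^{*k}(0)\to1$ as $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:HalfSpaces}]
Rescale the vectors so that $h_K(-u_k)=1$, and let $H_k=\{\langle x,u_k\rangle\leq\rho_k\}$. Applying Proposition \ref{prop:OneHalfSpace} successively to $\chi_K$, $\chi_{K\cap H_1},\dots$, we get
$$
|K\cap H_1\cap\dots\cap H_m|\geq\C(\chi_{K\cap H_1\cap\dots\cap H_m})\geq\C(\chi_K)\prod_{k=1}^m\gamma(\rho_k)=|K|\prod_{k=1}^m\gamma(\rho_k).
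$$
If $K=\bigcap_k\{\langle x,u_k\rangle\geq-1\}$ and all $\rho_k$ equal $\rho$, then $H_1\cap\dots\cap H_m=-\rho K$.

For optimality, consider the centered simplex
$$
\Delta=\left\{t\in\R^m:t_k\geq-1\text{ for all }k,\ \sum_{k=1}^mt_k=0\right\},
$$
with volumes measured in the coordinates $t_1,\dots,t_{m-1}$. Then $|\Delta|=m^m/m!$. Let $p(t)=e^{-\lambda t}\chi_{[-1,\rho]}(t)/(e\gamma(\rho))$, with $\lambda$ as in the proof of Lemma \ref{lem:Cut}. This is a centered probability density; call its variance $\sigma_\rho^2$. Since $\prod_ke^{-\lambda t_k}=1$ on $\Delta$,
$$
|\Delta\cap(-\rho\Delta)|=(e\gamma(\rho))^mp^{*m}(0).
$$
Stirling's formula and the local central limit theorem yield
\begin{equation}\label{eq:Simplex}
\lim_{m\to\infty}\frac{|\Delta\cap(-\rho\Delta)|}{\gamma(\rho)^m|\Delta|}=\frac1{\sigma_\rho}.
\end{equation}
Hence $\gamma(\rho)$ cannot be increased.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KB}]
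Apply Theorem \ref{thm:Functional} to $f=\chi_K$ with $\alpha=1$, taking for $w$ the characteristic function of the symmetric set and for the $g_k$ characteristic functions of half-lines. The statement about simplices is \eqref{eq:Simplex} with $\rho=1$, for which $\sigma_1^2=1/3$.
\end{proof}

To deal with polars we pass to a cone in one more dimension. Let $K\subseteq\R^n$ be a convex body whose polar $L=K^\circ$ is centered, and put $d=n+1$. On $\R^n\times\R$ consider
$$
D=\{(y,s):\Vert y\Vert_L\leq s+d\},\qquad f(y,s)=e^{-s}\chi_D(y,s).
$$
Then $f/\int f$ is the density of $(SY,S-d)$, where $Y$ is uniform on $L$ and $S$ is independent of $Y$ with density $r^ne^{-r}/n!$ on $(0,\infty)$. In particular, $f$ is centered. Since $\Vert y\Vert_L+\Vert-y\Vert_L=h_{K-K}(y)$, we have
\begin{equation}\label{eq:Cone}
\int_{\R^d}f=e^dn!\,|K^\circ|,\qquad|D\cap(-D)|=\int_{\R^n}\big(2d-h_{K-K}(y)\big)_+dy=2^dd^n|(K-K)^\circ|.
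\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Polars}]
Let $v_1,\dots,v_m$ be the vertices of $K$, and put $u_k=(-v_k,1)/d$. Then $D=\bigcap_k\{\langle z,u_k\rangle\geq-1\}$. Apply Proposition \ref{prop:OneHalfSpace} $m$ times with $\rho=1$, starting from $f$. As $e^{-s}$ is log-affine and $D\cap(-D)$ is centered, we obtain
$$
|D\cap(-D)|=\C(f\chi_{-D})\geq\left(\frac2e\right)^m\C(f)=\left(\frac2e\right)^m\int_{\R^d}f.
$$
By \eqref{eq:Cone}, this is \eqref{eq:Polar1}.

If $K$ is a simplex, the numbers $t_k=\langle z,u_k\rangle$ are linear coordinates on $\R^d$. In them $f$ is a product of centered one-sided exponentials, that is, $f=\prod_ke^{-t_k}\chi_{[-1,\infty)}(t_k)$, and equality holds.

Conversely, assume that equality holds, and fix $k$. The half-spaces may be added in any order, so there is equality in Proposition \ref{prop:OneHalfSpace} for $F=f$ and $u=u_k$. Thus $SB$ is a standard exponential variable, where $B=(1-\langle Y,v_k\rangle)/d$. Since $\E S^j=(n+j)!/n!$, we find
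$$
\E B^j=\frac{j!\,n!}{(n+j)!},\qquad j\geq1.
$$
As $B$ is bounded, it has density $n(1-b)^{n-1}$ on $[0,1]$. It follows that the pyramid whose base is the facet $\{y\in L:\langle y,v_k\rangle=1\}$ and whose apex is a point of $L$ farthest from that facet has the same volume as $L$. So $L$ is a pyramid over each of its facets. Every vertex of $L$ is missed by some facet, and therefore lies outside the affine hull of the other vertices. Hence $L$ is a simplex, and so is $K$.

Finally, for $1\leq p\leq\infty$,
$$
2^{-\frac1p}\big(K^\circ\cap(-K^\circ)\big)\subseteq(K+_p(-K))^\circ\subseteq2^{1-\frac1p}(K-K)^\circ.
$$
Since $K^\circ$ has $m$ facets, the first inclusion and Corollary \ref{cor:KB} give \eqref{eq:Polarp}. For a simplex we have $m=n+1$. The second inclusion and the equality in \eqref{eq:Polar1} then bound the quotient of the two sides of \eqref{eq:Polarp} by $m!\,e^m/(2m^m)=O(\sqrt n)$.
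\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Equivalence}]
Assume that \eqref{eq:Conj} holds in all dimensions, and let $K$, $D$ and $f$ be as in \eqref{eq:Cone}. For $k\geq2$ consider the convex body
$$
D_k=\left\{(z_1,\dots,z_k)\in D^k:z_1+\dots+z_k=0\right\},
$$
of dimension $d(k-1)$, with volumes measured in the coordinates $z_1,\dots,z_{k-1}$. It is centered, because it is invariant under permutations of the $z_j$. Since $\prod_jf(z_j)=1$ on $D_k$, we have $|D_k|=f^{*k}(0)$. Therefore
$$
|D\cap(-D)|^{k-1}\geq|D_k\cap(-D_k)|\geq\left(\frac2e\right)^{d(k-1)}f^{*k}(0).
$$
By the local central limit theorem, $f^{*k}(0)^{1/k}\to\int f$. Hence $|D\cap(-D)|\geq(2/e)^d\int f$, which by \eqref{eq:Cone} is \eqref{eq:ConjPolar}.

Assume now that \eqref{eq:ConjPolar} holds in all dimensions. Let $L\subseteq\R^n$ be centered, and put $K=L^\circ$. For $0<s<1$, the body $A_s=sL\cap(-(1-s)L)$ satisfies $A_s-A_s\subseteq L\cap(-L)$. So $|A_s|\leq2^{-n}|L\cap(-L)|$ by the Brunn-Minkowski inequality, and
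$$
2^{-n}|L\cap(-L)|\geq\int_0^1|A_s|ds=\frac{|(K-K)^\circ|}{n+1}\geq\frac{n!}{(n+1)^{n+1}}|L|\geq\frac{e^{-n-1}}{n+1}|L|.
$$
Applying this to the Cartesian powers $L^k\subseteq\R^{nk}$, taking $k$-th roots and letting $k\to\infty$, we obtain \eqref{eq:Conj}.
\end{proof}

\end{document}
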